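\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\Sch}{\mathcal S}
\newcommand{\sx}{\mathsf x}
\newcommand{\dth}{\mathrm d_\theta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bohmian mechanics beyond caustics]
{The Newtonian limit of Bohmian mechanics beyond caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

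\begin{abstract}
After the first caustic, the Bohmian trajectories of an isolated particle in general do not converge to classical ones. We prove that Newton's law is restored by an environment which is coupled so weakly that it disappears from the limiting equations. This holds for all positive times and all initial wave functions of bounded energy and bounded second moment, and the limiting Bohmian measure then equals the Wigner measure. For a bath of oscillators we obtain an explicit error bound on every time window, however late. We also show that the quantum force itself tends to zero, uniformly in the wave function and the potential. This establishes, in the semi-classical scaling, a conjecture of Allori, D\"urr, Goldstein and Zangh\`\i. For a heavy particle in an ideal quantum gas of negligible total mass, with a generic one-particle state, the limit is Newtonian for all data if and only if the number of gas particles tends to infinity.
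\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In semi-classical units, the wave function of an isolated particle in $\R^d$ solves
\begin{equation}\label{schro}
i\e\partial_t\psi^\e=H^\e\psi^\e,\qquad H^\e=-\frac{\e^2}2\Delta_x+V(x),\qquad \psi^\e(0)=\psi^\e_0 .
\end{equation}
In Bohmian mechanics the particle also has a position $X(t)$. It is initially distributed according to $|\psi_0^\e|^2$ and moves with the velocity $P=\e\im(\nabla\psi^\e/\psi^\e)(t,X)$. The problem of the \emph{classical limit} therefore takes a very concrete form: do these random curves obey Newton's equation $\ddot X=-\nabla V(X)$ as $\e\to0_+$?

Markowich, Paul and Sparber \cite{MPS1} approached this question through the law of $(X(t),P(t))$, which they called the \emph{Bohmian measure}. For WKB data they proved that its limit agrees with the Wigner measure up to the first caustic, and they exhibited many sequences of wave functions for which the two limits differ. Convergence of the trajectories is known for semi-classical wave packets \cite{DuRo,MPS2} and for WKB data before caustics \cite{FKMS}. Figalli, Klein, Markowich and Sparber \cite{FKMS} also proved that it fails in general after caustics. Several branches of the wave function then overlap, and the particle is guided by their interference pattern. A general derivation of classical mechanics from \eqref{schro} is thus impossible.

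It has long been expected that this obstruction comes from treating the particle as exactly isolated. Bohm and Hiley \cite[Chapter 8]{BoHi} argued that it is removed by the scattering of light particles. Allori, D\"urr, Goldstein and Zangh\`\i\ \cite[Section 9]{ADGZ} conjectured that there are environmental interactions for which the quantum force tends to zero in probability, uniformly in the wave function and in the potential. They also asked for a rate, and for a treatment in which the particle is guided by its conditional wave function.

So far, support for this picture has come from physical arguments. Appleby \cite{Ap} computed approximately the Bohmian velocities of an excited harmonic oscillator in a heat bath. He suggested that they become classical because the environment stores information on the trajectory. Toro\v s, Donadi and Bassi \cite{TDB} replaced collisions by instantaneous position measurements and arrived at a collapse model. Romano \cite{Ro} stressed that the states of the environment must have disjoint supports, and not merely be orthogonal. There are rigorous results on the classical behavior of Lindblad evolutions \cite{HRR}, of the outcomes of repeated measurements \cite{BFF}, and of a localized tracer particle in a Bose gas \cite{DFPP}. They do not concern Bohmian trajectories, which are not determined by the reduced density matrix. We know of no earlier proof that Bohmian trajectories become Newtonian for general data beyond caustics.

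We give such a proof for the two standard models of an environment. In both, particle and environment together solve a Schr\"odinger equation with time-independent pair potentials, and no Markov approximation or measurement postulate is used. The initial wave function of the particle may oscillate and concentrate in any way compatible with bounded energy.

In Section \ref{sec:bath} the environment is a bath of oscillators \cite{FKM,CaLe} with friction coefficient $\gamma$ and cut-off frequency $\Omega$, where $\e\ll\gamma\le\Omega^{-1}\ll1$. On each time window of unit length away from $t=0$, the Bohmian position and velocity follow a classical orbit up to an error
\[
O\big((\e/\gamma)^{1/6}+\Omega^{-1}\big).
\]
The bound does not depend on where the window lies, so it is not limited by the Ehrenfest time (Theorem \ref{th:bath}). We then prove that, on bounded time intervals, the quantum force is of order $\e^{1/2}\gamma^{-3/2}$ for \emph{every} initial wave function (Theorem \ref{th:force}). For $\gamma=\e^{1/5}$ this gives
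\[
\ddot X(t)+\nabla V(X(t))=O(\e^{1/5})\quad\text{in probability.}
\]
The conjecture of \cite{ADGZ} was not sharply formulated there. We prove it in the scaling of \eqref{schro}, at all positive times, and uniformly over potentials which satisfy \eqref{A1} below with given bounds (Corollary \ref{cor:conj}).

In Section \ref{sec:gas} the environment is a gas of $N$ light particles \cite{JoZe}, which remain fully quantum mechanical in the limit. For any non-zero Schwartz class interaction, and a generic or Maxwellian state of the gas, the limit is Newtonian as soon as $1\ll N\ll\e^{-1}$. Moreover, the conditional wave function concentrates in phase space at the Bohmian position and velocity (Theorem \ref{th:gas} and Corollary \ref{cor:maxwell}). In Section \ref{sec:WKB} we deduce that, for WKB data, Bohmian trajectories follow the classical rays through all caustics. We also show there that, for a generic state of the gas, a bounded number of gas particles does not suffice.

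All the positive results rest on one observation. The Bohmian velocity field is too singular to be differentiated along the flow with uniform bounds, but smooth functions of the \emph{positions} are not. We therefore construct a function $\Pi$ of the positions of all particles which acts on the wave function almost like the momentum operator. Approximate Heisenberg equations for $x$ and $\Pi$ then turn into approximate differential equations along the Bohmian trajectories, and no information on the nodal set is needed.

\section{Bohmian mechanics of a particle in an environment}

\subsection{Trajectories and their Bohmian measure}
Throughout, we assume that
\begin{equation}\label{A1}
V\in C^\infty(\R^d;\R),\qquad V\ge0,\qquad \partial^\alpha V\in L^\infty\ \text{ for all }|\alpha|\ge2. \tag{A.1}
\end{equation}
This implies $|\nabla V|^2\le CV$. We write $z=(x,p)$ and denote by $\Phi_t=(\sx_t,\mathsf p_t)$ the flow of $\dot x=p$, $\dot p=-\nabla V(x)$. Its $z$-derivatives of order at least one are bounded, locally uniformly in $t$. Let $\|\cdot\|$ be the $L^2$ norm, $\hat p=-i\e\nabla_x$, and $\|u\|_\Sigma=\|u\|+\|xu\|+\|\hat pu\|$. Unless stated otherwise, the initial data form an arbitrary family such that
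\begin{equation}\label{A2}
\psi^\e_0\in\Sch(\R^d),\qquad\|\psi_0^\e\|=1,\qquad\sup_{0<\e\le1}\|\psi^\e_0\|_\Sigma<\infty. \tag{A.2}
\end{equation}

The environment consists of $N$ particles with masses $m_j$ and positions $y_j\in\R^n$. Here $n\ge d$, and $\R^d$ is identified with $\R^d\times\{0\}\subseteq\R^n$. The total wave function solves
\begin{equation}\label{total}
i\e\partial_t\Psi=\mathbf H\Psi,\qquad
\mathbf H=H^\e+\sum_{j=1}^N\Big(-\frac{\e^2}{2m_j}\Delta_{y_j}+W_j(y_j-x)\Big),
\end{equation}
with $\Psi_0=\psi_0^\e\otimes\chi_1\otimes\dots\otimes\chi_N$ and normalized $\chi_j\in\Sch(\R^n)$. The environment depends on $\e$, which we mostly omit from the notation. The Bohmian configuration $Q=(X,Y_1,\dots,Y_N)$ evolves by
\begin{equation}\label{bohm}
\dot X=P:=\e\im\frac{\nabla_x\Psi}\Psi(t,Q),\qquad
\dot Y_j=\frac\e{m_j}\im\frac{\nabla_{y_j}\Psi}\Psi(t,Q).
\end{equation}
We denote by $\PP$ the law $|\Psi_0|^2$ of $Q(0)$, by $\EE$ the expectation, and by $\|\cdot\|_\PP$ the norm of $L^2(\PP)$.

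In our models the total potential is smooth and bounded below, with bounded derivatives of order at least two. Hence $\Psi\in C^\infty(\R;\Sch)$, see \cite{Fu}, and the following result of \cite{BDGPZ,TeTu} applies.

\begin{proposition}\label{prop:ex}
For $\PP$-almost every initial configuration, the solution of \eqref{bohm} exists for all times and avoids the zeros of $\Psi$. The law of $Q(t)$ is $|\Psi(t)|^2$.
\end{proposition}

Differentiating \eqref{bohm} gives Bohm's form of Newton's equation,
\begin{equation}\label{newton}
\ddot X=-\nabla V(X)+\sum_j\nabla W_j(Y_j-X)-\nabla_xV_B(t,Q).
\end{equation}
The last term is the \emph{quantum force}, with
\[
V_B=-\frac{\e^2}{2|\Psi|}\Big(\Delta_x+\sum_jm_j^{-1}\Delta_{y_j}\Big)|\Psi| .
\]
The \emph{Bohmian measure} $\beta^\e(t)$ of the particle is the law of $(X(t),P(t))$. For $N=0$ this is the measure of \cite{MPS1}. The reduced Wigner function is defined by $\langle w^\e(t),\varphi\rangle=\langle\Psi(t),\Op(\varphi)\Psi(t)\rangle$, where $\Op$ is the semi-classical Weyl quantization in $x$. Finally, let
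\[
Z(t)=\Phi_{-t}\big(X(t),P(t)\big),
\]
which would be constant for a classical particle.

\begin{definition}\label{def:N}
The motion is \emph{asymptotically Newtonian} if, as $\e\to0_+$,
\begin{itemize}
\item[(N1)] $\|Z(t)\|_\PP$ stays bounded, locally uniformly in $t\ge0$;
\item[(N2)] $Z(t)-Z(s)\to0$ in probability, for all $s,t>0$;
\item[(N3)] $\EE\, g(Z(t))-\langle w^\e(0),g\rangle\to0$ for all $t>0$ and $g\in C_c^\infty(\R^{2d})$.
\end{itemize}
\end{definition}

Time zero has to be excluded. Indeed, $\beta^\e(0)$ is the Bohmian measure of $\psi_0^\e$, to which the counterexamples of \cite[Section 5]{MPS1} apply.

\begin{lemma}\label{lem:N}
If the motion is asymptotically Newtonian and $Z=Z(1)$, then for every $T\ge1$
\begin{equation}\label{paths}
\EE\Big(\sup_{0\le t\le T}|X(t)-\sx_t(Z)|+\int_0^T|P(t)-\mathsf p_t(Z)|\,dt\Big)\longrightarrow0 .
\end{equation}
Along any subsequence for which $\psi_0^\e$ has a Wigner measure $w_0$, the law of $Z$ converges to $w_0$, and $\beta^\e(t)\to w(t):=\Phi_t\,\#\,w_0$ for every $t>0$.
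\end{lemma}

Recall from \cite{LiPa} that $w(t)$ is the Wigner measure of the solution of \eqref{schro}. No trace of the environment is left in the limit.

\begin{proof}
By (N1), (N2) and the Lipschitz continuity of $\Phi_t$, the function $t\mapsto\EE|P(t)-\mathsf p_t(Z)|$ is bounded on $[0,T]$ and tends to zero for each $t>0$. This settles the integral in \eqref{paths}. The integral dominates the supremum, because $X(1)=\sx_1(Z)$. The remaining claims follow from (N3) and the tightness provided by (N1).
\end{proof}

\subsection{Two estimates along the Bohmian flow}
To an operator $O$ on $\Sch$ we attach the random variable
\[
O^\flat(t)=\re\frac{O\Psi}{\Psi}(t,Q(t)).
\]
This is the weak value of $O$. It is well known that $P=\hat p^{\,\flat}$, cf.\ \cite{Wi}.

\begin{lemma}\label{lem:weak}
We have $\|O^\flat(t)\|_\PP\le\|O\Psi(t)\|$. If $F$ is a smooth real function on configuration space, then
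\[
(FO)^\flat=F(Q)\,O^\flat,\qquad \frac d{dt}F(Q(t))=\Big(\frac i\e[\mathbf H,F]\Big)^\flat .
\]
\end{lemma}

\begin{proof}
The inequality holds because $Q(t)$ has density $|\Psi(t)|^2$, and the first identity is obvious. With $m_0=1$ and $y_0=x$ we have
\[
\frac i\e[\mathbf H,F]=-i\e\sum_{j\ge0}m_j^{-1}\Big(\nabla_{y_j}F\cdot\nabla_{y_j}+\frac12\Delta_{y_j}F\Big).
\]
The zero order term is purely imaginary, so the second identity follows from \eqref{bohm}.
\end{proof}

The next lemma controls the quantum force. It is stated for a general wave function on $\R^D$, with Planck constant $h$.

\begin{lemma}\label{lem:force}
Let $\Psi\in\Sch(\R^D)$ be normalized, $U\in C^\infty(\R^D;\R^D)$, and $\pi_k=-ih\partial_k-U_k$. Assume that $\|\pi_{k_1}\cdots\pi_{k_l}\Psi\|\le\sigma^l$ for $l=1,2,3$ and all indices. Then
\[
\int_{\Psi\ne0}\Big|h^3\nabla\frac{\Delta|\Psi|}{|\Psi|}\Big|^{2/3}|\Psi|^2\,dq\le C_D\,\sigma^2 .
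\]
\end{lemma}

\begin{proof}
For a word $\alpha=k_1\dots k_l$ of length $|\alpha|=l$, set $f_\alpha=\pi_{k_1}\cdots\pi_{k_l}\Psi/\Psi$. Let $\ell=\log|\Psi|$. Then
\[
h\partial_k\ell=-\im f_k,\qquad -ih\partial_kf_\alpha=f_{k\alpha}-f_kf_\alpha,\qquad
\frac{\Delta|\Psi|}{|\Psi|}=\Delta\ell+|\nabla\ell|^2 .
\]
By Young's inequality, $h^3|\nabla(\Delta|\Psi|/|\Psi|)|\le C\sum_{1\le|\alpha|\le3}|f_\alpha|^{3/|\alpha|}$. By Jensen's inequality,
\[
\int|f_\alpha|^{2/|\alpha|}|\Psi|^2\le\Big(\int|f_\alpha|^2|\Psi|^2\Big)^{1/|\alpha|}\le\sigma^2 .\qedhere
\]
\end{proof}

\subsection{Short review of semi-classical calculus}
We use symbols $B(z)$ whose values are bounded operators between two Hilbert spaces, scalars included. We write $B\in S^l$ if $\|\partial^\alpha B(z)\|\le C_\alpha\langle z\rangle^l$ for all $\alpha$, uniformly in all parameters. The following facts are standard, see \cite[Chapter 4]{Zw} and \cite[Appendix A]{Te}.
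\begin{itemize}
\item[(C1)] $\|\Op(B)u\|\le C\|u\|$ if $B\in S^0$, and $\|\Op(B)u\|\le C\|u\|_\Sigma$ if $B\in S^1$.
\item[(C2)] If $\nabla B\in S^l$ and $\nabla B'\in S^{l'}$, then $\Op(B)\Op(B')-\Op(BB')\in\e\Op(S^{l+l'})$.
\item[(C3)] If $\nabla B\in S^l$, then
\[
\tfrac i\e[H^\e,\Op(B)]-\Op(p\cdot\nabla_xB-\nabla V\cdot\nabla_pB)\in\e\Op(S^l).
\]
\end{itemize}
Here (C1) is the Calder\'on--Vaillancourt theorem. In (C2) and (C3) one uses that the remainder of order $k$ in the Moyal expansion involves only derivatives of order at least $k$ of both factors. In particular, $V$ enters the remainder in (C3) only through its derivatives of order at least two. The constants do not depend on the Hilbert spaces.

\section{The classical limit in a bath of oscillators}\label{sec:bath}

\subsection{The model}
Fix an even function $\kappa\in C^\infty(\R)$ which is supported in $[-1,1]$, non-increasing on $[0,\infty)$, and satisfies $\kappa(0)=1$. The bath depends on three parameters, subject to
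\begin{equation}\label{par}
L\ge1,\qquad \e\le\gamma\le\Omega^{-1}\le1 .
\end{equation}
In \eqref{total} we take $n=d$ and
\[
W_j(y)=\frac12m_j\omega_j^2|y|^2,\qquad\omega_j=\Big(j-\frac12\Big)\frac\pi L,\qquad
m_j\omega_j^2=\frac{2\gamma}L\,\kappa\Big(\frac{\omega_j}\Omega\Big),
\]
keeping those $j\ge1$ for which $m_j>0$. The function $\chi_j$ is the ground state of $-\frac{\e^2}{2m_j}\Delta+W_j$. This is the usual Ohmic bath at zero temperature. One may think of a string of length $L$ attached to the particle; for $t\le L$ no signal has yet returned from its far end. Note that the bath depends neither on $V$ nor on $\psi_0^\e$.

For $1\le\Lambda\le\Omega$ we define a linear function of the positions, and a kernel, by
\[
\Pi_\Lambda=\frac2L\sum_{j\ge1}\kappa\Big(\frac{\omega_j}\Lambda\Big)(x-y_j),\qquad
k_\Lambda(t)=\frac2L\sum_{j\ge1}\kappa\Big(\frac{\omega_j}\Lambda\Big)\cos\omega_jt .
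\]
The force exerted by the bath on the particle is $-\gamma\Pi_\Omega$. We write $O(t)=e^{it\mathbf H/\e}Oe^{-it\mathbf H/\e}$ and $\|O(t)\|_0=\|O(t)\Psi_0\|=\|O\Psi(t)\|$. Operator identities are understood on $\Sch$. In Lemma \ref{lem:bath} and Theorem \ref{th:bath}, constants are independent of $\e,\gamma,\Omega,\Lambda$ and $L$. They depend on $V$ only through bounds on $V(0)$ and on the second and third derivatives.

\begin{lemma}\label{lem:bath}
For $0<t\le L$ we have
\begin{equation}\label{kernel}
|k_\Lambda(t)|+\Lambda^{-1}|\dot k_\Lambda(t)|\le C\Lambda\langle\Lambda t\rangle^{-4},\qquad
\Big|\int_0^tk_\Lambda(s)\,ds-1\Big|\le C(\Lambda t)^{-3},
\end{equation}
and
\begin{equation}\label{record}
\Pi_\Lambda(t)=\int_0^tk_\Lambda(s)\,\hat p(t-s)\,ds+k_\Lambda(t)\,x(0)+\nu_\Lambda(t),
\end{equation}
where $\|\nu_\Lambda(t)\|_0+\Lambda^{-1}\|\dot\nu_\Lambda(t)\|_0\le C\Lambda\sqrt{\e/\gamma}$. Moreover,
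\begin{equation}\label{energy}
\|\hat p(t)\|_0+\|\nabla V(x(t))\|_0\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $k(t)=\pi^{-1}\int\kappa(\omega)e^{i\omega t}d\omega$. This is an even Schwartz function with $\int_0^\infty k=1$. By Poisson summation,
\[
k_\Lambda(t)=\sum_{l\in\Z}(-1)^l\Lambda\, k\big(\Lambda(t+2lL)\big).
\]
For $l\neq0$ we have $|t+2lL|\ge|l|L$, and $\Lambda L\ge1$. This proves \eqref{kernel}.

We solve the Heisenberg equations $\ddot y_j=-\omega_j^2(y_j-x)$ as in \cite{FKM}:
\[
x(t)-y_j(t)=\int_0^t\cos(\omega_js)\,\hat p(t-s)\,ds+x(0)\cos\omega_jt-y_j^0(t),
\]
where $y^0_j(t)=y_j(0)\cos\omega_jt+\omega_j^{-1}\dot y_j(0)\sin\omega_jt$. This gives \eqref{record} with $\nu_\Lambda=-\frac2L\sum_j\kappa(\omega_j/\Lambda)y_j^0$. In the vector $y_j^0(t)\Psi_0$, only the $j$-th oscillator is excited. These vectors are therefore orthogonal, and their squared norms are $d\e/(2m_j\omega_j)$. At most $\Lambda L$ frequencies lie below $\Lambda$, so
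\[
\|\nu_\Lambda(t)\|_0^2=\frac{d\e}{\gamma L}\sum_{j=1}^N\omega_j\frac{\kappa(\omega_j/\Lambda)^2}{\kappa(\omega_j/\Omega)}\le\frac{d\e\Lambda^2}\gamma .
\]
For $\dot\nu_\Lambda$, each term acquires a factor $\omega_j^2\le\Lambda^2$.

Finally, the $j$-th summand in \eqref{total} is bounded below by $d\e\omega_j/2$. Its initial expectation exceeds this value by $\frac12m_j\omega_j^2\|x\psi_0^\e\|^2$. Conservation of energy thus yields
\[
\langle\Psi(t),H^\e\Psi(t)\rangle\le\langle\psi^\e_0,H^\e\psi^\e_0\rangle+\tfrac12\gamma k_\Omega(0)\|x\psi_0^\e\|^2\le C,
\]
because $\gamma\Omega\le1$. Since $|\nabla V|^2\le CV$, we obtain \eqref{energy}.
\end{proof}

\subsection{Estimates uniform in time}
By \eqref{record}, the positions of the oscillators store the recent momentum of the particle. This leads to our first main result.

\begin{theorem}\label{th:bath}
Assume \eqref{A1}, \eqref{A2} and \eqref{par}. Fix $t_0\in(0,1]$ and put
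\[
\delta=(\e/\gamma)^{1/6}+\Omega^{-1}.
\]
There is a constant $C$, independent of $\e,\gamma,\Omega$ and $L$, such that for all $t_0\le s\le t\le L$
\begin{equation}\label{shadow}
\big\|(X(t),P(t))-\Phi_{t-s}(X(s),P(s))\big\|_\PP\le Ce^{C(t-s)}\,\delta,
\end{equation}
and, for all $\varphi\in\Sch(\R^{2d})$,
\begin{equation}\label{betaw}
|\langle\beta^\e(t)-w^\e(t),\varphi\rangle|\le C\delta\int\langle\zeta\rangle^2|\widehat\varphi(\zeta)|\,d\zeta .
\end{equation}
\end{theorem}

\begin{proof}
The Heisenberg equation of the particle is $\frac d{dt}\hat p=-\nabla V(x)-\gamma\Pi_\Omega$. By Lemma \ref{lem:bath},
\begin{equation}\label{bathforce}
\gamma\|\Pi_\Omega(t)\|_0\le C\gamma\big(1+|k_\Omega(t)|+\Omega\sqrt{\e/\gamma}\,\big).
\end{equation}
The right hand side is at most $C$ on $[0,L]$, and at most $C\delta$ on $[t_0/2,L]$. Moreover, $\frac d{dt}\nabla V(x)=\nabla^2V(x)\hat p-\frac{i\e}2\nabla\Delta V(x)$ is bounded in $\|\cdot\|_0$. Let $t\in[t_0,L]$ and $0\le\tau\le t$. Treating the cases $\tau\le t_0/2$ and $\tau>t_0/2$ separately, we find
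\begin{equation}\label{modulus}
\|\hat p(t-\tau)-\hat p(t)\|_0\le C\tau,\qquad
\Big\|\frac{d\hat p}{dt}(t-\tau)+\nabla V(x(t))\Big\|_0\le C(\tau+\delta).
\end{equation}

Choose $\Lambda=\min\{\Omega,(\gamma/\e)^{1/6}\}$ and write $\Pi=\Pi_\Lambda$. The derivative of \eqref{record} is
\[
\dot\Pi(t)=\int_0^tk_\Lambda(\tau)\frac{d\hat p}{dt}(t-\tau)\,d\tau+k_\Lambda(t)\hat p(0)+\dot k_\Lambda(t)x(0)+\dot\nu_\Lambda(t).
\]
We insert \eqref{modulus} here and in \eqref{record}, and use \eqref{kernel} and \eqref{energy}. For $t_0\le t\le L$ this gives
\begin{equation}\label{heis}
\|\Pi(t)-\hat p(t)\|_0+\|\dot\Pi(t)+\nabla V(x(t))\|_0\le C\big(\delta+\Lambda^{-1}+\Lambda^2\sqrt{\e/\gamma}\,\big)\le C\delta .
\end{equation}

Since $\Pi$ and $\nabla V(x)$ are multiplication operators, Lemma \ref{lem:weak} converts \eqref{heis} into
\[
\dot X=P=\Pi(Q)+e_1,\qquad\frac d{dt}\Pi(Q)=-\nabla V(X)+e_2,
\]
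with $\|e_1(t)\|_\PP+\|e_2(t)\|_\PP\le C\delta$. Let $\Theta=(X,\Pi(Q))$. Gronwall's lemma gives, almost surely,
\[
|\Theta(t)-\Phi_{t-s}(\Theta(s))|\le\int_s^te^{C(t-\tau)}\big(|e_1(\tau)|+|e_2(\tau)|\big)\,d\tau .
\]
Taking $L^2(\PP)$ norms and replacing $\Pi(Q)$ by $P$ at the times $s$ and $t$, we obtain \eqref{shadow}.

For \eqref{betaw}, it suffices by Fourier inversion to consider $\varphi=e^{i(\xi\cdot x+\eta\cdot p)}$. Then $\Op(\varphi)=e^{i(A+B)}$, with $A=\xi\cdot x+\eta\cdot\Pi$ and $B=\eta\cdot(\hat p-\Pi)$. The commutator $[A,B]=i\e(\xi\cdot\eta+k_\Lambda(0)|\eta|^2)$ is a scalar, so $\Op(\varphi)=e^{[A,B]/2}e^{iA}e^{iB}$. We have $\e\Lambda\le\delta$, and $\|(e^{iB}-1)\Psi(t)\|\le C|\eta|\delta$ by \eqref{heis}. Finally, $\langle\Psi,e^{iA}\Psi\rangle=\EE\, e^{i(\xi\cdot X+\eta\cdot\Pi(Q))}$ differs from $\EE\,\varphi(X,P)$ by at most $C|\eta|\delta$.
\end{proof}

\begin{corollary}\label{cor:bath}
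If in addition $\gamma/\e$, $\Omega$ and $L$ tend to infinity as $\e\to0_+$, then the motion is asymptotically Newtonian.
\end{corollary}

\begin{proof}
Property (N1) follows from \eqref{energy}, and (N2) from \eqref{shadow}. Let $g_t=g\circ\Phi_{-t}$. The interaction is quadratic in $x$, so that
\[
\frac i\e\Big[\sum_jW_j(y_j-x),\Op(g_t)\Big]=-\frac\gamma2\big(\Pi_\Omega\cdot\Op(\nabla_pg_t)+\Op(\nabla_pg_t)\cdot\Pi_\Omega\big).
\]
Together with (C3), this gives $|\frac d{dt}\langle w^\e(t),g_t\rangle|\le C\e+C\gamma\|\Pi_\Omega(t)\|_0$ on bounded time intervals. By \eqref{bathforce}, $\langle w^\e(t),g_t\rangle=\langle w^\e(0),g\rangle+O(\delta)$. Now (N3) follows from \eqref{betaw}.
\end{proof}

\begin{remark}
The uniformity in time is not explained by the particle coming to rest. Take, for example, $\gamma=\e^{1/2}$ and $\Omega=\e^{-1/12}$, so that $\delta=2\e^{1/12}$. We have $\frac d{dt}\langle\Psi,H^\e\Psi\rangle=-\gamma\re\langle\hat p\Psi,\Pi_\Omega\Psi\rangle$. By \eqref{bathforce}, the mean energy of the particle changes by $o(1)$ as long as $t\ll\e^{-1/2}$. This is far beyond the Ehrenfest time of a chaotic flow, which is of order $|\log\e|$.
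\end{remark}

\subsection{The quantum force}
Convergence of positions and velocities says nothing about accelerations. To apply Lemma \ref{lem:force}, we need to read the momenta off the positions with an error much smaller than $\e^{1/3}$. For this we replace $\Pi$ by a nonlinear function.

\begin{theorem}\label{th:force}
Assume \eqref{A1} and let $0<t_0\le1\le L$. There is $\Omega_0$, depending on $V$ only through a bound on $\nabla^2V$, such that the following holds for each fixed $\Omega\ge\Omega_0$. For all $\e\le\gamma\le\Omega^{-1}$, all $t\in[t_0,L]$ and \emph{all} normalized $\psi_0^\e\in\Sch(\R^d)$,
\begin{equation}\label{qforce}
\Big(\EE\,\big|\nabla_xV_B(t,Q(t))\big|^{2/3}\Big)^{3/2}\le C\,\e^{1/2}\gamma^{-3/2}.
\end{equation}
The constant depends only on $d,\kappa,t_0,L,\Omega$ and on bounds for finitely many $\|\partial^\alpha V\|_{L^\infty}$ with $|\alpha|\ge2$. If moreover \eqref{A2} holds and $\gamma=\e^{1/5}$, then for all $\lambda>0$
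\begin{equation}\label{accel}
\PP\big(|\ddot X(t)+\nabla V(X(t))|>\lambda\,\e^{1/5}\big)\le C\lambda^{-2/3},
\end{equation}
where $C$ also depends on $V(0)$ and on the bound in \eqref{A2}.
\end{theorem}

\begin{proof}
\emph{Step 1: the classical problem.} Consider the classical motion of particle and bath, where the particle starts from $z\in\R^{2d}$ and the oscillators start from $y_j=\dot y_j=0$. Then $\dot p=-\nabla V(x)-\gamma\Pi_\Omega$, and \eqref{record} holds with $\nu_\Omega=0$. We claim that
\[
\mathcal R_t:z\mapsto\big(x(t),\Pi_\Omega(t)\big)
\]
is a diffeomorphism of $\R^{2d}$ for $t\in[t_0,L]$, if $\Omega$ is large.

Let a prime denote the $z$-derivative in a unit direction. Then
\[
\dot x'=p',\qquad\dot p'=-\nabla^2V(x)x'-\gamma\Pi_\Omega',
\]
\[
\Pi'_\Omega(t)=\int_0^tk_\Omega(s)p'(t-s)\,ds+k_\Omega(t)x'(0).
\]
Gronwall's lemma and \eqref{kernel} give $|x'|+|p'|\le C$ and $|\Pi_\Omega'|\le C(1+|k_\Omega|)$ on $[0,L]$, with $C$ independent of $\Omega$, $\gamma$ and $z$. Consequently $|\dot p'|\le C$, and
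\[
\gamma\int_0^L|\Pi'_\Omega|\,dt+\sup_{t_0\le t\le L}|\Pi'_\Omega(t)-p'(t)|\le C\Omega^{-1}.
\]
The Jacobian of $\mathcal R_t$ thus lies within $C\Omega^{-1}$ of the fundamental matrix of $\ddot u=-\nabla^2V(x(t))u$. The latter has a bounded inverse, and hence so does the Jacobian when $\Omega\ge\Omega_0$. The claim follows from Hadamard's global inverse function theorem.

From now on $\Omega$ is fixed, and with it $N$ and the ratios $m_j/\gamma$. In the coordinates $(x,\sqrt{m_1}y_1,\dots,\sqrt{m_N}y_N)$ all masses are one. The derivatives of order at least two of the total potential are bounded uniformly in $\gamma$. Hence $x(t)$, $p(t)$ and $\sqrt{m_j}\,\dot y_j(t)$ have uniformly bounded $z$-derivatives of every positive order. By \eqref{record} the same is true of $\mathcal R_t$, and therefore of $\mathcal R_t^{-1}$.

\emph{Step 2: rescaling.} Put $h=\e/\gamma\le1$ and
\[
q=(q_0,\dots,q_N)=\gamma^{-1/2}(x,\sqrt{m_1}y_1,\dots,\sqrt{m_N}y_N).
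\]
After this unitary change of variables, \eqref{total} becomes $ih\partial_t\Psi=\mathcal H\Psi$, with
\[
\mathcal H=-\frac{h^2}2\Delta_q+\gamma^{-1}V(\sqrt\gamma\,q_0)+\frac12\sum_j\omega_j^2|q_j-\sqrt{m_j}\,q_0|^2 .
\]
The derivatives of order at least two of this potential are again uniformly bounded. So (C1)--(C3) apply to $\mathcal H$, with $h$ in place of $\e$. In the rest of the proof, $\Op$ denotes the $h$-quantization in all variables $(q,\xi)$, and $\widetilde\Phi_s$ is the classical flow of $\mathcal H$. Let $\zeta=(\zeta_i)$ list the components of $(q_j,\xi_j)_{j\ge1}$. The orbits of Step 1 are those which start on $\{\zeta=0\}$.

Fix $t\in[t_0,L]$. Let $U(q)$ be the momentum $\xi$ at time $t$ of the orbit with $z=\mathcal R_t^{-1}(x(q),\Pi_\Omega(q))$. The linear map $q\mapsto(x,\Pi_\Omega)$ is bounded uniformly in $\gamma$. By Step 1, the symbols $a_k=\sqrt\gamma\,(\xi_k-U_k(q))$, where $k$ labels the scalar components, satisfy $\nabla a_k\in S^0$. By construction, $a_k\circ\widetilde\Phi_t$ vanishes on $\{\zeta=0\}$. Taylor's formula in $\zeta$ then gives
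\begin{equation}\label{ideal}
a_k=\sum_ic_{ki}\,b_i(t),\qquad b_i(s):=\zeta_i\circ\widetilde\Phi_{-s},\qquad c_{ki}\in S^0,\quad\nabla b_i(s)\in S^0 .
\end{equation}

\emph{Step 3: propagation.} Let $B_i(s)=\Op(b_i(s))$. Denote by $\mathcal J_l(s)$ the class of finite sums of operators
\[
h^{(l-r)/2}\Op(c)B_{i_1}(s)\cdots B_{i_r}(s),\qquad0\le r\le l,\quad c\in S^0 .
\]
By (C2), $[B_i,\Op(S^0)]\subset h\Op(S^0)$. Hence $\mathcal J_l\mathcal J_{l'}\subset\mathcal J_{l+l'}$. We claim that
\begin{equation}\label{words}
\|A\Psi(s)\|\le Ch^{l/2}\qquad\text{for }A\in\mathcal J_l(s),\ 0\le s\le L .
\end{equation}
For $l=0$ this is (C1). Arguing by induction, we need only consider $A(s)=B_{i_1}(s)\cdots B_{i_l}(s)$. At $s=0$ this operator acts only on the Gaussians $e^{-\omega_j|q_j|^2/2h}$, so $\|A(0)\Psi_0\|\le Ch^{l/2}$ whatever $\psi_0^\e$ is. By (C3), $\partial_sB_i+\frac ih[\mathcal H,B_i]\in h\Op(S^0)$. It follows that
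\[
\Big(\partial_s+\frac ih\mathcal H\Big)\big(A(s)\Psi(s)\big)\in h\,\mathcal J_{l-1}(s)\Psi(s),
\]
and \eqref{words} follows from Duhamel's formula.

\emph{Step 4: conclusion.} By \eqref{ideal} and (C2), the operators $\pi_k=-ih\partial_k-U_k$ satisfy $\sqrt\gamma\,\pi_k\in\mathcal J_1(t)$. Lemma \ref{lem:force} therefore applies with $\sigma=C\sqrt{h/\gamma}$. Since
\[
\nabla_xV_B=-\frac{\sqrt\gamma}{2h}\,h^3\nabla_{q_0}\frac{\Delta_q|\Psi|}{|\Psi|},
\]
the left hand side of \eqref{qforce} is at most $C\sqrt\gamma\,h^{-1}(h/\gamma)^{3/2}=C\e^{1/2}\gamma^{-3/2}$.

Under \eqref{A2}, the force of the bath is $O(\gamma)$ in $L^2(\PP)$, by \eqref{bathforce}. For $\gamma=\e^{1/5}$ both corrections in \eqref{newton} are thus of order $\e^{1/5}$, and Markov's inequality gives \eqref{accel}.
\end{proof}

A diagonal argument produces one family of environments which serves for all times. The result is the form in which we establish the conjecture of \cite{ADGZ}.

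\begin{corollary}\label{cor:conj}
Fix bounds for $V(0)$, for the derivatives in \eqref{A1}, and for the norm in \eqref{A2}. There is a family of baths with $\gamma=\e^{1/5}$ for which the motion is asymptotically Newtonian and, for every $t>0$,
\[
\nabla_xV_B(t,Q(t))\to0,\qquad\ddot X(t)+\nabla V(X(t))\to0
\]
in probability, uniformly over all $V$ and $\psi_0^\e$ obeying these bounds.
\end{corollary}

\begin{proof}
Take $t_0=1/l$, $L=l$ and $\Omega=\max\{l,\Omega_0\}$. Let the integer $l=l(\e)$ tend to infinity so slowly that $\gamma\Omega\le1$ and the constants in Theorem \ref{th:force} are $O(|\log\e|)$. Then apply Theorem \ref{th:force} and Corollary \ref{cor:bath}.
\end{proof}

\section{The classical limit in a quantum gas}\label{sec:gas}

The bath is linear, and its oscillators start in narrow wave packets. We now turn to an environment with neither property. Let
\begin{equation}\label{A3}
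n\ge\max\{d,2\},\qquad W\in\Sch(\R^n;\R),\qquad W\not\equiv0. \tag{A.3}
\end{equation}
In \eqref{total} we take $m_j=\e$, $W_j=\e W$ and $\chi_j=\chi$, with $\chi$ independent of $\e$. The equation becomes
\[
i\partial_t\Psi=K\Psi,\qquad K=\frac1\e H^\e+\sum_{j=1}^N\mathsf h(x)_j,\qquad\mathsf h(x)=-\frac12\Delta_y+W(y-x),
\]
where the subscript $j$ indicates action on $y_j$. It describes a particle of mass $1/\e$, in the potential $V/\e$, which collides with $N$ particles of mass one, in units where $\hbar=1$. We assume $\e N\le1$. Constants may now depend on $V$, $W$, $\chi$ and on a bounded time interval, but not on $\e$ or $N$.

\subsection{Faithful states}
Suppose that the heavy particle moves classically and reaches $z$ at time $t$. A gas particle then feels the potential
\[
W_{t,z}(s,y)=W(y-\sx_{s-t}(z)),\qquad0\le s\le t .
\]
We also set $W_{t,\infty}=0$. Let $U_{t,z}$ be the propagator of $-\frac12\Delta+W_{t,z}(s)$ from $s=0$ to $s=t$, and put
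\[
\chi_{t,z}=U_{t,z}\chi,\qquad\varrho_{t,z}=|\chi_{t,z}|^2 .
\]
With $D=\partial_t+p\cdot\nabla_x-\nabla V\cdot\nabla_p$ we have
\begin{equation}\label{DU}
DU_{t,z}=-i\,\mathsf h(x)U_{t,z}.
\end{equation}
The free group, and multiplication by functions in $C_b^\infty$, are bounded on $H^k(\R^n)$ and on the weighted Sobolev spaces which define the topology of $\Sch$. By the Dyson series, $U_{t,z}$, its inverse and all their $z$-derivatives are bounded on these spaces, uniformly in $z$ and locally uniformly in $t$. In particular they are symbols in $S^0$.

\begin{lemma}\label{lem:infty}
As $|z|\to\infty$, we have $\chi_{t,z}\to\chi_{t,\infty}$ in $L^2$, uniformly for $0\le t\le T$.
\end{lemma}

\begin{proof}
The function $\ell(x)=\sup_{0\le s\le T}\|W(\cdot-x)e^{is\Delta/2}\chi\|$ is bounded and vanishes at infinity. By Duhamel's formula, the difference has norm at most $\int_0^T\ell(\sx_{-s}(z))\,ds$. For large $|z|$, the curves $u(s)=\sx_{-s}(z)/|z|$ satisfy $c\le|u|+|\dot u|\le C$ and $|\ddot u|\le C$. Along subsequences they converge in $C^1$ to a curve whose zeros are simple, hence finite in number. Along such a subsequence $|\sx_{-s}(z)|\to\infty$ for almost every $s$, and dominated convergence applies.
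\end{proof}

\begin{definition}
We call $\chi\in\Sch(\R^n)$ \emph{faithful} if, for every $t>0$,
\begin{itemize}
\item[(F1)] the map $z\mapsto\varrho_{t,z}$ is injective on $\R^{2d}\cup\{\infty\}$;
\item[(F2)] $e\cdot\nabla_z\varrho_{t,z}\not\equiv0$ for all $z\in\R^{2d}$ and all unit vectors $e\in\R^{2d}$;
\item[(F3)] $\varrho_{t,z}\,\varrho_{t,z'}\not\equiv0$ for all $z\neq z'$ in $\R^{2d}$.
\end{itemize}
\end{definition}

Conditions (F1) and (F2) say that the density of the gas determines the classical state. Condition (F3) is needed only in Theorem \ref{th:sharp}. The next result is an embedding theorem in the spirit of Takens \cite{Ta}. Its proof borrows from Enss and Weder \cite{EnWe} the idea that fast particles measure the X-ray transform of a potential.

\begin{proposition}\label{prop:generic}
Assume \eqref{A1} and \eqref{A3}. The faithful states form a dense $G_\delta$ subset of $\Sch(\R^n)$, which is invariant under multiplication by non-zero constants.
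\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} We use parameters $\theta$ of three kinds, always with $t>0$ and $z\in\R^{2d}$: triples $(t,z,z')$ with $z'\in\R^{2d}\setminus\{z\}$, triples $(t,z,\infty)$, and triples $(t,z,e)$ with $|e|=1$. For a function $F_{t,z}$ we set, respectively,
\[
\dth F=F_{t,z}-F_{t,z'},\qquad\dth F=F_{t,z}-F_{t,\infty},\qquad\dth F=e\cdot\nabla_zF_{t,z}.
\]
The disjoint union of the three parameter spaces is $\sigma$-compact. Fix a compact subset $\mathcal K$. Consider the set of those $\chi$ for which $\dth\varrho\not\equiv0$ for all $\theta\in\mathcal K$, and (F3) holds for all $\theta\in\mathcal K$ of the first kind. This set is open, by continuity. By Baire's theorem it suffices to show that it is dense.

\emph{Step 2: probes.} For a unit vector $\omega\in\R^n$, let $\mathcal X_\omega F(y)=\int_\R F(y+r\omega)\,dr$. A \emph{probe} is a triple $(s,\omega,\phi)$ with $s>0$ and $\phi\in\Sch$. For $t>s$, its \emph{response} is the $L^1$ function
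\[
\Gamma(\theta)=2\im\Big(\overline{e^{i(t-s)\Delta/2}\phi}\;\,e^{i(t-s)\Delta/2}(F\phi)\Big),\qquad F=\mathcal X_\omega\,\dth W(s).
\]
We claim that for each $\theta$ some probe has $\Gamma(\theta)\not\equiv0$.

Two different solutions of Newton's equation cannot have the same position throughout $(0,t)$. Likewise, the position component of a non-zero solution of the linearized equation cannot vanish throughout $(0,t)$. Since $W\not\equiv0$ decays at infinity, it has no period and no vanishing directional derivative. So $\dth W(s)\not\equiv0$ for some $s\in(0,t)$.

Choose $\omega$ orthogonal to a point at which the Fourier transform of $\dth W(s)$ is non-zero; here we use $n\ge2$. Then $F\not\equiv0$, and $F$ is not constant, because it decays on $\omega^\perp$. Let $T=e^{i(t-s)\Delta/2}Fe^{-i(t-s)\Delta/2}$, a bounded self-adjoint operator. Suppose that $\Gamma(\theta)\equiv0$ for all $\phi$. Then $\im\langle fu,Tu\rangle=0$ for all $u\in\Sch$ and all real $f\in L^\infty$, so $T$ commutes with all multiplication operators. But conjugating $T$ by $e^{ik\cdot y}$ amounts to translating $F$ by $(t-s)k$. Hence $F$ is constant, a contradiction. This proves the claim.

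The response is continuous in $\theta$ and $\omega$. Therefore there are $c>0$ and finitely many probes $(s_i,\omega_i,\phi_i)$, with pairwise non-parallel $\omega_i$, such that every $\theta\in\mathcal K$ has an index $i$ with
\begin{equation}\label{good}
t-s_i\ge c,\qquad\|\Gamma_i(\theta)\|_{L^1}\ge c .
\end{equation}

\emph{Step 3: high velocities.} Given a probe and $v\ge1$, let $u$ solve
\[
i\partial_\tau u=-\tfrac12\Delta u+W^v(\tau)u,\qquad W^v(\tau,y)=W_{t,z}(\tau,y+v(\tau-s)\omega),
\]
with $u(0)=u^0(0)$, where $u^0(\tau)=e^{i(\tau-s)\Delta/2}\phi$. By Galilean invariance, the function $\phi^v(y)=e^{iv\omega\cdot y}u^0(0,y+vs\omega)$ satisfies
\begin{equation}\label{galilei}
U_{t,z}\phi^v(y)=e^{i(v\omega\cdot y-v^2t/2)}\,u\big(t,y-v(t-s)\omega\big).
\end{equation}
The following estimates are uniform for $(t,z)$ in compact sets. The potentials $W^v$ are bounded in $C_b^\infty$, so their propagators are bounded on $\Sch$ uniformly in $v$. As operators on $\Sch$, both $W^v(\tau)$ and $\nabla_zW^v(\tau)$ are $O(\langle v(\tau-s)\rangle^{-2})$. By Duhamel's formula, $u-u^0$ and $\nabla_zu$ are $O(v^{-1})$ in $\Sch$. A second application gives
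\[
u(t)=u^0(t)-i\int_0^te^{i(t-\tau)\Delta/2}W^v(\tau)u^0(\tau)\,d\tau+O(v^{-2}).
\]
We substitute $\tau=s+r/v$ and use dominated convergence. For $t\ge s+c$ we obtain
\[
u(t)=e^{i(t-s)\Delta/2}\Big(\phi-\frac iv\big(\mathcal X_\omega W_{t,z}(s)\big)\phi\Big)+o(v^{-1})\quad\text{in }L^2 .
\]
Both expansions remain true after one differentiation in $z$. Consequently,
\begin{equation}\label{response}
\dth|u(t)|^2=v^{-1}\Gamma(\theta)+o(v^{-1})\quad\text{in }L^1 .
\end{equation}

\emph{Step 4: density.} Fix $\chi$ and a continuous seminorm on $\Sch$. The seminorm of $\phi_i^v$ grows at most polynomially in $v$. So we can fix $l$ such that $\chi^v=\chi+v^{-l}\sum_i\phi_i^v$ tends to $\chi$ in this seminorm as $v\to\infty$. Let $\varrho^v$ be the densities belonging to $\chi^v$.

Given $\theta\in\mathcal K$, choose $i$ as in \eqref{good}. Let $\mathcal B$ be the ball of radius $\sqrt v$ about $v(t-s_i)\omega_i$. For large $v$, its distance from the origin and from the lines $\R\omega_j$, $j\ne i$, is at least $c'v$. By \eqref{galilei}, the contributions of $\chi$ and of the other probes are $O(v^{-\infty})$ on $\mathcal B$, together with their $z$-derivatives. Hence \eqref{response} gives
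\[
\|\dth\varrho^v\|_{L^1(\mathcal B)}\ge v^{-2l-1}(c-o(1)),
\]
uniformly on $\mathcal K$. For $\theta$ of the first kind, $v^{2l}\varrho^v_{t,z}$ and $v^{2l}\varrho^v_{t,z'}$ are both within $o(1)$, in $L^1(\mathcal B)$, of the function $|u_i^0(t)|^2$ translated to the center of $\mathcal B$. This gives (F3). Thus $\chi^v$ lies in the set of Step 1 when $v$ is large.
\end{proof}

For a faithful state, every classical observable can be read off finitely many averages of the gas density.

\begin{lemma}\label{lem:read}
Let $\chi$ be faithful and let $g\in C_c^\infty((0,\infty)\times\R^{2d};\R)$. There are real functions $f_1,\dots,f_m\in C_c^\infty(\R^n)$ and $G\in C_c^\infty((0,\infty)\times\R^m)$ such that
\[
g(t,z)=G(t,a(t,z))\quad\text{for all }t>0,\ z\in\R^{2d},\qquad a_k(t,z):=\int f_k\,\varrho_{t,z}\,dy .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C=\supp g$, and let $J\subset(0,\infty)$ be a compact interval whose interior contains the time projection of $\mathcal C$. By Lemma \ref{lem:infty}, for any choice of the $f_k$, the map $\mathcal R(t,z)=(t,a(t,z))$ is continuous on the compact space $\mathcal Z=J\times(\R^{2d}\cup\{\infty\})$.

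By (F2) and compactness, finitely many $f_k$ make $\mathcal R$ an immersion at every point of $\mathcal C$. There is then $\sigma>0$ such that $a(t,z)\ne a(t,z')$ whenever $(t,z)\in\mathcal C$ and $0<|z-z'|<\sigma$. The triples $(t,z,z')$ with $(t,z)\in\mathcal C$ and $|z-z'|\ge\sigma$, including $z'=\infty$, form a compact set. By (F1), finitely many further $f_k$ separate these as well. Now each $\zeta\in\mathcal C$ is the only preimage of $\mathcal R(\zeta)$ in $\mathcal Z$.

Near such a point $\zeta$, the immersion $\mathcal R$ has a smooth left inverse $\mathcal L_\zeta$, defined on an open neighborhood $O_\zeta\subset J\times\R^m$ of $\mathcal R(\zeta)$. Since $\mathcal Z$ is compact, we can shrink $O_\zeta$ so that $\mathcal L_\zeta\circ\mathcal R$ is the identity on all of $\mathcal R^{-1}(O_\zeta)$. Choose finitely many $\vartheta_i\in C_c^\infty(O_{\zeta_i})$ whose sum is one on $\mathcal R(\mathcal C)$, and set $G=\sum_i\vartheta_i\,(g\circ\mathcal L_{\zeta_i})$.
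\end{proof}

\subsection{A law of large numbers}
For a one-particle operator $A$ we write $\overline A=N^{-1}\sum_jA_j$. For $f\in C_c^\infty(\R^n;\R)$ let
\[
f^\sharp=i\big[-\tfrac12\Delta,f\big]=-i\nabla f\cdot\nabla-\tfrac i2\Delta f,
\]
so that $i[K,\overline f\,]=\overline{f^\sharp}$. In the rest of this section,
\[
\delta=N^{-1/2}+\e N .
\]
The Heisenberg equations for $x$, $\hat p$ and $\nabla_{y_j}$, together with Gronwall's lemma, give
\begin{equation}\label{apriori}
\|\Psi(t)\|_\Sigma+\|\nabla_{y_j}\Psi(t)\|\le C .
\end{equation}

\begin{lemma}\label{lem:LLN}
Let $a(t,z)=\int f\varrho_{t,z}\,dy$. Then $a(t)$ and $Da(t)$ belong to $S^0$, and
\begin{equation}\label{LLN}
\big\|(\overline f-\Op(a(t)))\Psi(t)\big\|_\Sigma+\big\|(\overline{f^\sharp}-\Op(Da(t)))\Psi(t)\big\|\le C\delta .
\end{equation}
Moreover, for every scalar $b\in S^1$ and every $N\ge0$,
\begin{equation}\label{egorov}
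\big\|\Op(b)\Psi(t)-e^{-itK}\Op(b\circ\Phi_t)\Psi_0\big\|\le C\e(N+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $B(s,z)$, $0\le s\le t$, be a symbol with values in one-particle operators which solves
\begin{equation}\label{transport}
DB+i[\mathsf h(x),B]=0 .
\end{equation}
Assume that $B\in S^1$ as an operator on $L^2(\R^n)$, or that $B\in S^0$ as an operator from $H^1(\R^n)$ to $L^2(\R^n)$. We expand $\partial_s\Op(B)_j+i[K,\Op(B)_j]$ by (C2) and (C3). The commutator with $\Delta_{y_j}$ produces no remainder, and the principal terms cancel by \eqref{transport}. For $k\ne j$, the symbols $W(y_k-x)$ and $B_j$ commute. What is left is a sum of $N+1$ remainders of order $\e$, each in the class of $B$. By \eqref{apriori} and Duhamel's formula,
\begin{equation}\label{duhamel}
\big\|\Op(B(t))_j\Psi(t)-e^{-itK}\Op(B(0))_j\Psi_0\big\|\le C\e(N+1).
\end{equation}
The same computation for the scalar symbol $B(s)=b\circ\Phi_{t-s}$ gives \eqref{egorov}.

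Now let either $A=f$ and $b\in\{1,z_1,\dots,z_{2d}\}$, or $A=f^\sharp$ and $b=1$. The function $\alpha(z)=\langle\chi_{t,z},A\chi_{t,z}\rangle$ belongs to $S^0$. It equals $a(t)$ in the first case and, by \eqref{DU}, $Da(t)$ in the second. Put $z^*=\Phi_{t-s}(z)$, $\mathcal U=U_{t,z^*}U_{s,z}^{-1}$, and
\[
B(s,z)=b(z^*)\,\mathcal U^{-1}\big(A-\alpha(z^*)\big)\,\mathcal U .
\]
This symbol lies in one of the two classes above. It solves \eqref{transport}, because $Dz^*=0$ and $D\mathcal U=i\,\mathcal U\,\mathsf h(x)$.

At $s=0$ we have $\mathcal U\chi=\chi_{t,z^*}$, so $\langle\chi,B(0,z)\chi\rangle=0$ for every $z$. Thus $\Op(B(0))_j\Psi_0$ is orthogonal to $\chi$ in the variable $y_j$, while it has the factor $\chi$ in every other variable $y_k$. These $N$ vectors are therefore pairwise orthogonal. They are bounded by (C1), so their mean is $O(N^{-1/2})$.

At $s=t$, by (C2), the mean of the operators $\Op(B(t))_j$ is $\Op(b)(\overline A-\Op(\alpha))+O(\e)$. Averaging \eqref{duhamel} over $j$ gives \eqref{LLN}.
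\end{proof}

We need a nonlinear version of this estimate. Given $f_1,\dots,f_m$, write $\overline f=(\overline{f_1},\dots,\overline{f_m})$, which is a bounded function of $y_1,\dots,y_N$.

\begin{lemma}\label{lem:calc}
Let $c(z,r)$ be smooth on $\R^{2d}\times\R^m$, and assume that $c$ and all its derivatives are $O(\langle z\rangle)$. If $c(z,a(t,z))=0$ for all $z$, then
\[
\big\|\Op\big(c(\cdot,\overline f\,)\big)\Psi(t)\big\|\le C\delta .
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $c(z,r)=\sum_kc_k(z,r)(r_k-a_k(t,z))$, with $c_k(\cdot,r)\in S^1$ uniformly in $r$. By (C1) and (C2),
\[
\|\Op(c(\cdot,r))u\|\le C\sum_k\|(r_k-\Op(a_k(t)))u\|_\Sigma+C\e\|u\|_\Sigma .
\]
Apply this with $r=\overline f(y)$ and $u=\Psi(t,\cdot,y)$. Then take the $L^2$ norm in $y$, and use \eqref{apriori} and \eqref{LLN}.
\end{proof}

\subsection{Convergence of the trajectories}
Following \cite{DGZ}, the \emph{conditional wave function} of the heavy particle is
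\[
\psi_Y(t)=\Psi(t,\cdot,Y(t))\big/\|\Psi(t,\cdot,Y(t))\|_{L^2(\R^d)} .
\]

\begin{theorem}\label{th:gas}
Assume \eqref{A1}--\eqref{A3} and let $\chi$ be faithful. If $N\to\infty$ and $\e N\to0$ as $\e\to0_+$, then the motion is asymptotically Newtonian. Moreover, for all $t>0$ and $\varphi\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{collapse}
\big\|\langle\psi_Y(t),\Op(\varphi)\psi_Y(t)\rangle-\varphi(X(t),P(t))\big\|_\PP\longrightarrow0 .
\end{equation}
\end{theorem}

The number $N$ may tend to infinity arbitrarily slowly.

\begin{proof}
Property (N1) follows from \eqref{apriori}. Fix a compact interval $I\subset(0,\infty)$ and a real $g_0\in C_c^\infty(\R^{2d})$, and put $g(t)=g_0\circ\Phi_{-t}$. After a cut-off in time, Lemma \ref{lem:read} provides $G$ such that $g=G(t,a)$ for $t$ near $I$. We compare $g_0(Z(t))$ with
\[
\mathsf G(t)=G\big(t,\overline f(Y(t))\big).
\]

\emph{Step 1: $\mathsf G$ is almost constant.} By Lemma \ref{lem:weak},
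\[
\frac{d\mathsf G}{dt}=\Big(\partial_tG(t,\overline f\,)+\sum_k\partial_{r_k}G(t,\overline f\,)\,\overline{f_k^\sharp}\,\Big)^\flat .
\]
By \eqref{LLN}, replacing $\overline{f_k^\sharp}$ by $\Op(Da_k)$ costs $O(\delta)$ in $L^2(\PP)$. The resulting operator is $\Op(c(\cdot,\overline f\,))$, with
\[
c(z,r)=\partial_tG(t,r)+\sum_k\partial_{r_k}G(t,r)\,Da_k(t,z).
\]
For $r=a(t,z)$ this symbol equals $Dg=0$. Lemma \ref{lem:calc} therefore gives
\begin{equation}\label{const}
\|\mathsf G(t)-\mathsf G(s)\|_\PP\le C\delta,\qquad s,t\in I .
\end{equation}

\emph{Step 2: $\mathsf G(t)$ is close to $g_0(Z(t))$.} Let $\eta\in C_c^\infty(\R^{2d};\R)$ be equal to one for $|z|\le1$ and to zero for $|z|\ge2$, and let $\eta_R=\eta(\cdot/R)$ for $R\ge1$. We enlarge the list of the $f_k$, keeping $G$ unchanged, and find $\Theta$ and $\Pi$ with
\[
\Theta(t,a(t,z))=\eta_R(z),\qquad\Pi(t,a(t,z))=\eta_{2R}(z)\,p,\qquad t\in I .
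\]
Lemma \ref{lem:calc} applies to each of the symbols
\[
\Theta\,(p-\Pi),\qquad\Theta\,\big(g(t,x,\Pi)-G\big),\qquad\Theta-\eta_R(z).
\]
Also $\|\Op(1-\eta_R)\Psi(t)\|\le C/R$, since $R(1-\eta_R)$ is bounded in $S^1$. We now evaluate $\Theta$ and $\Pi$ at $(t,\overline f(Y(t)))$. By Lemma \ref{lem:weak},
\[
\|\Theta(P-\Pi)\|_\PP+\|\Theta(g(t,X,\Pi)-\mathsf G)\|_\PP\le C_R\delta,\qquad\|1-\Theta\|_\PP\le C_R\delta+C/R .
\]
On the other hand, with a constant independent of $R$,
\[
|g(t,X,P)-\mathsf G|\le C|1-\Theta|+C|\Theta(P-\Pi)|+|\Theta(g(t,X,\Pi)-\mathsf G)| .
\]
Letting first $\e\to0_+$ and then $R\to\infty$, we obtain
\begin{equation}\label{close}
\|g_0(Z(t))-\mathsf G(t)\|_\PP\longrightarrow0,\qquad t\in I .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{const} and \eqref{close}, $g_0(Z(t))-g_0(Z(s))\to0$ in probability for every $g_0$. Taking for $g_0$ the coordinate functions, cut off outside a large ball, and using (N1), we obtain (N2).

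Next, Lemma \ref{lem:calc} with $c=g(t,z)-G(t,r)$ gives
\begin{equation}\label{eigen}
\big\|\big(\Op(g(t))-G(t,\overline f\,)\big)\Psi(t)\big\|\le C\delta .
\end{equation}
Combined with \eqref{egorov}, this shows that $\EE\,\mathsf G(t)=\langle w^\e(0),g_0\rangle+O(\delta)$. Now (N3) follows from \eqref{close}.

Finally, $Y(t)$ has the density $\|\Psi(t,\cdot,y)\|^2$. The square of the left hand side of \eqref{eigen} is thus $\EE\|(\Op(g(t))-\mathsf G(t))\psi_Y(t)\|^2$. Choosing $g_0=\varphi\circ\Phi_t$ and using \eqref{close}, we arrive at \eqref{collapse}.
\end{proof}

No genericity assumption is needed if the gas consists of Gaussian packets with scattered positions and velocities. For $\zeta=(b,k)\in\R^{2n}$ let $\chi^\zeta(y)=\pi^{-n/4}e^{ik\cdot y-|y-b|^2/2}$.

\begin{corollary}\label{cor:maxwell}
Let $(\zeta_j)$ be a sequence in $\R^{2n}$ whose closure contains a non-empty open set $O$. Then the conclusions of Theorem \ref{th:gas} hold for the gas with $\chi_j=\chi^{\zeta_j}$.
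\end{corollary}

The hypothesis holds almost surely for independent samples of any continuous density, for instance a Maxwellian one.

\begin{proof}
Let $\theta$ be as in the proof of Proposition \ref{prop:generic}. Then $\int f\,\dth\varrho\,dy=\langle\chi,A\chi\rangle$ with the bounded operator $A=\dth(U^{-1}fU)$. Since faithful states exist, $A\ne0$ for some $f$. The function $\zeta\mapsto\langle\chi^\zeta,A\chi^\zeta\rangle$ is real-analytic and determines $A$, so it is non-zero somewhere in $O$. Hence the proof of Lemma \ref{lem:read} goes through with $a_k=\int f_k|U_{t,z}\chi^{\zeta(k)}|^2dy$, for suitable points $\zeta(k)\in O$.

Choose an infinite set of indices $J_k$ along which $\zeta_j\to\zeta(k)$. Define $\overline{f_k}$ and $\overline{f_k^\sharp}$ by averaging over $j\in J_k$, $j\le N$. In the proof of Lemma \ref{lem:LLN}, form the function $\alpha$ of the $j$-th term with $\chi_j$. Along $J_k$ these functions converge in $S^0$ to the one formed with $\chi^{\zeta(k)}$. So \eqref{LLN} holds with $o(1)$ on the right hand side, and the rest of the argument is unchanged.
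\end{proof}

\section{Connection to WKB approximations}\label{sec:WKB}

We return to the initial data studied in \cite{MPS1,FKMS}, namely $\psi_0^\e=a_0e^{iS_0/\e}$. Here $a_0\in\Sch$ is normalized, and $S_0$ is real and smooth, with bounded derivatives of order at least two. For an isolated particle, the trajectories converge to the rays before caustic onset, but in general not afterwards \cite{FKMS}. In an environment this restriction disappears.

\begin{corollary}
In the situation of Corollary \ref{cor:bath}, Theorem \ref{th:gas} or Corollary \ref{cor:maxwell}, let the data be of WKB form. Then \eqref{paths} holds for every $T$ with
\[
Z=\big(X(0),\nabla S_0(X(0))\big).
\]
\end{corollary}

\begin{proof}
Write $Z(1)=(Z_x,Z_p)$. By Lemma \ref{lem:N}, $Z_x-X(0)\to0$ in $L^1(\PP)$, and the law of $Z(1)$ tends to $|a_0(x)|^2\delta(p-\nabla S_0(x))$. Hence $Z_p-\nabla S_0(Z_x)\to0$ in probability, and by (N1) also in $L^1(\PP)$. The claim follows since $\nabla S_0$ and $\Phi_t$ are Lipschitz continuous.
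\end{proof}

After caustic onset, the solution of \eqref{schro} is typically a sum of several WKB states, cf.\ \cite{FKMS}. Our last result shows that a bounded number of gas particles in a faithful state cannot remove their interference.

\begin{theorem}\label{th:sharp}
Consider the gas model under \eqref{A1}--\eqref{A3}, with $\chi$ faithful and $N\ge0$ fixed. Let $\psi^\e$ solve \eqref{schro}. Suppose that, at some time $t>0$, $\psi^\e(t)$ has a Wigner measure $w(t)$, that $\e^2\Delta\psi^\e(t)$ is bounded in $L^2$, and that on some non-empty open set $O\subset\R^d$
\[
\psi^\e(t)=\sum_{k=1}^Mb_ke^{iS_k/\e}+o(1)\quad\text{in }L^2(O),\qquad M\ge2 .
\]
Here the $b_k$ are smooth and nowhere zero, and the $S_k$ are smooth and real, with pairwise distinct gradients at each point. Then no subsequence of $\beta^\e(t)$ converges to $w(t)$.
\end{theorem}

\begin{proof}
Let $\Xi(s,z)=\chi_{s,z}^{\otimes N}\in S^0$. By \eqref{DU}, (C2) and (C3), we have $(\partial_s+iK)\Op(\Xi(s))\psi^\e(s)=O(\e)$ in $L^2$. Hence $\Psi(t)=\Op(\Xi(t))\psi^\e(t)+O(\e)$. For $b,S\in C_c^\infty$ with $S$ real, Taylor's formula in $p$ and (C2) give
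\[
\Op(\Xi(t))(be^{iS/\e})=\Xi(t,x,\nabla S)\,be^{iS/\e}+O(\e).
\]
Inserting cut-offs, we conclude that in $L^2$, locally for $x\in O$,
\begin{equation}\label{multi}
\Psi(t)=\sum_kB_k(x,y)e^{iS_k(x)/\e}+o(1),\qquad B_k=b_k(x)\,\chi_{t,(x,\nabla S_k(x))}^{\otimes N}.
\end{equation}

Suppose that $\beta^\e(t)\to w(t)$ along a subsequence. As in \cite[Section 4.4]{MPS1}, we use the decomposition
\[
\|\hat p\Psi(t)\|^2=\EE|P(t)|^2+\big\|\e\nabla_x|\Psi(t)|\big\|^2 .
\]
Applying \eqref{egorov} with and without the gas, we get $\|\hat p\Psi(t)\|=\|\hat p\psi^\e(t)\|+O(\e)$. Moreover, $|\langle\e^2\Delta\psi^\e(t),\Op(1-\eta_R)\psi^\e(t)\rangle|\le C/R$, so that $\|\hat p\psi^\e(t)\|^2\to\int|p|^2dw(t)$. On the other hand, $\liminf\EE|P(t)|^2\ge\int|p|^2dw(t)$. It follows that $\e\nabla_x|\Psi(t)|\to0$ in $L^2$, and thus
\begin{equation}\label{flat}
\e\nabla_x|\Psi(t)|^2\longrightarrow0\quad\text{in }L^1 .
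\end{equation}

Fix $x_0\in O$ and label the phases so that $|\nabla S_1-\nabla S_2|$ is the largest of the distances between their gradients at $x_0$. Put $S=S_1-S_2$. By the parallelogram law, $\nabla S_k-\nabla S_l\neq\nabla S$ at $x_0$, and hence near $x_0$, unless $(k,l)=(1,2)$. Let $\varphi(x,y)$ be a test function supported near $x=x_0$. Testing \eqref{flat} against $\varphi e^{-iS/\e}\nabla S/|\nabla S|^2$ gives
\[
\int|\Psi(t)|^2\,\varphi\,e^{-iS/\e}\,dx\,dy\longrightarrow0 .
\]
By \eqref{multi} and non-stationary phase, the same integral tends to $\int\varphi B_1\overline{B_2}$. So $B_1\overline{B_2}$ vanishes identically for $x$ near $x_0$. This is absurd for $N=0$, and it contradicts (F3) for $N\ge1$.
\end{proof}

\begin{corollary}
Assume \eqref{A1} and \eqref{A3}, let $\chi$ be faithful, and let $\e N\to0$. The motion is asymptotically Newtonian for all data satisfying \eqref{A2} if and only if $N\to\infty$.
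\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{th:gas}. If $N$ does not tend to infinity, it is constant along some sequence $\e\to0_+$. Prescribe $\psi^\e(1)$ to be the normalization of $b(x)\cos(x_1/\e)$, with $0\not\equiv b\in C_c^\infty$, and solve \eqref{schro} backwards in time. The resulting initial data satisfy \eqref{A2}. By Theorem \ref{th:sharp}, the conclusion of Lemma \ref{lem:N} fails for them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGZ} V. Allori, D. D\"urr, S. Goldstein, and N. Zangh\`\i, \emph{Seven steps towards the classical world}. J. Opt. B {\bf 4} (2002), S482--S488; {\tt arXiv:quant-ph/0112005}.

\bibitem{Ap} D. M. Appleby, \emph{Bohmian trajectories post-decoherence}. Found. Phys. {\bf 29} (1999), 1885--1916.

\bibitem{BFF} T. Benoist, M. Fraas, and J. Fr\"ohlich, \emph{The appearance of particle tracks in detectors II: the semi-classical realm}. {\tt arXiv:2202.09558}.

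\bibitem{BDGPZ} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi, and N. Zangh\`\i, \emph{On the global existence of Bohmian mechanics}. Comm. Math. Phys. {\bf 173} (1995), 647--673.

\bibitem{BoHi} D. Bohm and B. J. Hiley, \emph{The Undivided Universe}. Routledge, 1993.

\bibitem{CaLe} A. O. Caldeira and A. J. Leggett, \emph{Path integral approach to quantum Brownian motion}. Physica A {\bf 121} (1983), 587--616.

\bibitem{DFPP} D.-A. Deckert, J. Fr\"ohlich, P. Pickl, and A. Pizzo, \emph{Effective dynamics of a tracer particle interacting with an ideal Bose gas}. Comm. Math. Phys. {\bf 328} (2014), 597--624.

\bibitem{DGZ} D. D\"urr, S. Goldstein, and N. Zangh\`\i, \emph{Quantum equilibrium and the origin of absolute uncertainty}. J. Stat. Phys. {\bf 67} (1992), 843--907.

\bibitem{DuRo} D. D\"urr and S. R\"omer, \emph{On the classical limit of Bohmian mechanics for Hagedorn wave packets}. J. Funct. Anal. {\bf 259} (2010), 2404--2423.

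\bibitem{EnWe} V. Enss and R. Weder, \emph{The geometrical approach to multidimensional inverse scattering}. J. Math. Phys. {\bf 36} (1995), 3902--3921.

\bibitem{FKMS} A. Figalli, C. Klein, P. Markowich, and C. Sparber, \emph{WKB analysis of Bohmian dynamics}. Comm. Pure Appl. Math. {\bf 67} (2014), 581--620.

\bibitem{FKM} G. W. Ford, M. Kac, and P. Mazur, \emph{Statistical mechanics of assemblies of coupled oscillators}. J. Math. Phys. {\bf 6} (1965), 504--515.

\bibitem{Fu} D. Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}. J. Analyse Math. {\bf 35} (1979), 41--96.

\bibitem{HRR} F. Hern\'andez, D. Ranard, and C. J. Riedel, \emph{Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians}. {\tt arXiv:2307.05326}.

\bibitem{JoZe} E. Joos and H. D. Zeh, \emph{The emergence of classical properties through interaction with the environment}. Z. Phys. B {\bf 59} (1985), 223--243.

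\bibitem{LiPa} P.-L. Lions and T. Paul, \emph{Sur les mesures de Wigner}. Rev. Mat. Iberoamericana {\bf 9} (1993), 553--618.

\bibitem{MPS1} P. Markowich, T. Paul, and C. Sparber, \emph{Bohmian measures and their classical limit}. J. Funct. Anal. {\bf 259} (2010), 1542--1576.

\bibitem{MPS2} P. Markowich, T. Paul, and C. Sparber, \emph{On the dynamics of Bohmian measures}. Arch. Ration. Mech. Anal. {\bf 205} (2012), 1031--1054.

\bibitem{Ro} D. Romano, \emph{Bohmian classical limit in bounded regions}. {\tt arXiv:1603.03060}.

\bibitem{Ta} F. Takens, \emph{Detecting strange attractors in turbulence}. In: Lecture Notes in Mathematics 898, Springer, 1981, 366--381.

\bibitem{Te} S. Teufel, \emph{Adiabatic Perturbation Theory in Quantum Dynamics}. Lecture Notes in Mathematics 1821, Springer, 2003.

\bibitem{TeTu} S. Teufel and R. Tumulka, \emph{Simple proof for global existence of Bohmian trajectories}. Comm. Math. Phys. {\bf 258} (2005), 349--365.

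\bibitem{TDB} M. Toro\v s, S. Donadi, and A. Bassi, \emph{Bohmian mechanics, collapse models and the emergence of classicality}. J. Phys. A {\bf 49} (2016), 355302.

\bibitem{Wi} H. M. Wiseman, \emph{Grounding Bohmian mechanics in weak values and bayesianism}. New J. Phys. {\bf 9} (2007), 165.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}. Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
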